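\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\DD}{\mathcal D}\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}\newcommand{\NN}{\mathcal N}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\MS}{\textup{(MSOD)}}
\newcommand{\MC}{\textup{(MSOD$_c$)}}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Sod}{Sod}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Irr}{Irr}
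\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Motivic semiorthogonal decompositions of invariant subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act effectively on a smooth variety $X$. Suppose that
$\DD([X/G])$ has a semiorthogonal decomposition, linear over $X/G$, into the
derived categories of the connected components of the quotients $X^g/C(g)$.
We show that every smooth invariant subvariety has such a decomposition,
whatever its codimension and generic stabilizer. We also determine exactly which
invariant divisors, possibly singular or nonreduced, have one. Lim and Polishchuk
treated smooth divisors satisfying a genericity condition. The main new tool is an
extension theorem for linear semiorthogonal decompositions.
\end{abstract}

\maketitle

\section{Introduction}

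\subsection{Motivic decompositions of $\DD([X/G])$}

Let a finite group $G$ act on a quasiprojective scheme $X$ over $\C$. For a
conjugacy class $\la$ with a chosen representative, let $X_\la$ be its fixed
subscheme and $C(\la)$ its centralizer. Put
\[
\ov X=X/G,\qquad \ov X_\la=X_\la/C(\la),\qquad I(X)=\bigsqcup_\la \ov X_\la .
\]
Thus $I(X)=\{(x,g):gx=x\}/G$ is the coarse space of the inertia stack of $[X/G]$.

If $X$ and $I(X)$ are smooth, then $[X/G]$ and $I(X)$ have the same Hochschild
homology. Polishchuk and Van den Bergh \cite{PV} conjectured that, for an
effective action, this comes from a semiorthogonal decomposition with components
$\DD(\ov X_\la)$. They proved it for several families of reflection groups and for
$S_n$ acting on the $n$th power of a curve. For further cases see
\cite{LR,IN,Kr}. The statement fails for non-effective actions
\cite[Theorem D]{BGLL}. Recently Pan \cite{Pan} showed that it also fails for an
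effective action on a curve, where the connected components of one $\ov X_\la$
cannot be embedded orthogonally. That paper proposes to index the decomposition by
the connected components of $I(X)$. We will keep track of both forms.

\begin{definition}
A \emph{motivic decomposition} of $(X,G)$ consists of a partition
$I(X)=Z_1\sqcup\dots\sqcup Z_r$ into open and closed \emph{parts}, and an
$\ov X$-linear semiorthogonal decomposition
$\Perf([X/G])=\langle\cA_1,\dots,\cA_r\rangle$ into admissible subcategories, with
$\ov X$-linear equivalences $\cA_i\simeq\Perf(Z_i)$. The pair $(X,G)$ satisfies
\MS{} if it has a motivic decomposition whose parts are the $\ov X_\la$. It
satisfies \MC{} if it has one whose parts are connected.
\end{definition}

Every motivic decomposition can be refined to one with connected parts. For smooth
$X$, condition \MS{} is the one introduced by Lim and Polishchuk in
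\cite[Definition 1.1.1]{LP}; see Section \ref{ss:bc}.

\subsection{Restriction to invariant subvarieties}\label{ss:results}

From now on in this introduction, $X$ is smooth and connected and $G$ acts
effectively. Lim and Polishchuk \cite[Theorem 1.2.1]{LP} proved that \MS{} passes
from $X$ to a smooth invariant divisor $H$ under a condition $(\ast)$. It asks,
for each component $Y$ of each $X_\la$, that $H\not\supset Y$ and that the
effective quotient of the centralizer acting on $Y$ act generically freely on
$H\cap Y$. In particular $G$ acts \emph{generically freely} on $H$, that is, freely
on a dense open subset. Our first result drops $(\ast)$ and the restriction on the
codimension.

\begin{theorem}\label{t:smooth}
If $(X,G)$ satisfies \MC, then so does $(H,G)$ for every smooth $G$-invariant
closed subvariety $H\subset X$.

If $(X,G)$ satisfies \MS, then so does $(H,G)$ in each of the following cases:
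\begin{enumerate}
\item[(a)] $G$ acts generically freely on $H$;
\item[(b)] $H$ is connected and the kernel $K$ of the action on $H$ satisfies
$Z(K)\cap[G,K]=1$. This holds for every connected smooth divisor.
\end{enumerate}
\end{theorem}

The action on $H$ need not be effective, so these pairs go beyond the scope of
either form of the conjecture. For divisors we can also drop smoothness and give a
complete answer.

\begin{theorem}\label{t:divisor}
Let $(X,G)$ satisfy \MC, and let $H\subset X$ be any $G$-invariant effective
divisor. Then $(H,G)$ satisfies \MC{} if and only if every connected component of
$H$ either is smooth or contains no component of any fixed locus $X^g$. If $(X,G)$
satisfies \MS{} and $H$ is connected, this is also equivalent to \MS{} for $(H,G)$.
\end{theorem}

For generically free actions there is an exact criterion in every codimension.

\begin{theorem}\label{t:singular}
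Let $(X,G)$ satisfy \MS{} (resp.\ \MC), and let $H\subset X$ be a reduced invariant
closed subscheme on which $G$ acts generically freely. Then $(H,G)$ satisfies
\MS{} (resp.\ \MC) if and only if $H$ is Tor-independent over $X$ of every
$X_\la$. In that case $\DD([H/G])$ has the corresponding decomposition as well.
\end{theorem}

If $H$ is Cohen--Macaulay, the criterion says that $H$ meets each $X_\la$
properly. As an application, we extend \cite[Theorem 1.2.2]{LP}, which concerns
smooth $S_n$-invariant projective hypersurfaces.

\begin{theorem}\label{t:proj}
Let $Y\subset\PP^{n-1}$ be an $S_n$-invariant closed subscheme, and let
$H\subset\A^n\setminus\{0\}$ be the cone over it. Suppose that either $Y$ is smooth,
connected and different from the point $(1:\dots:1)$, or $Y$ is the zero scheme of
a symmetric form $f$ with $f(1,\dots,1)\ne0$. Then $\DD([Y/S_n])$ has a
semiorthogonal decomposition with components $\DD([\ov H_\la/\G_m])$, where $\la$
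runs over the partitions of $n$.
\end{theorem}

The method of \cite{LP} is Kuznetsov's base change \cite{Ku} along
$\ov H\to\ov X$, and we use it whenever $H$ is the preimage of $\ov H$. If $H$ has a
nontrivial generic stabilizer, this preimage is a thickening of $H$, and base
change produces the wrong category. We then extend the decomposition across $H$
from an open set disjoint from $H$, after dividing by the generic stabilizer. This
is possible by Theorem \ref{t:ext}, which says that a linear decomposition extends
uniquely from any open set meeting all components of all fixed loci. The generic
stabilizer is then restored using normalizers of reflection groups.

Two questions are left open. We do not know whether the form \MS, indexed by
conjugacy classes, passes to smooth $H$ outside cases (a) and (b). We also do not
classify the singular $H$ of codimension at least two with nontrivial generic
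stabilizer that satisfy \MC.

\subsection{Outline of paper}
Section \ref{s:linear} recalls base change and descent and proves the extension
theorem. Theorems \ref{t:smooth}--\ref{t:singular} are proved in Section
\ref{s:sub}. Section \ref{s:ex} treats the symmetric group.

\subsection{Conventions}
We work over $\C$. Varieties are quasiprojective and may be disconnected. We write
$\DD$ for the bounded derived category of coherent sheaves. Functors are derived
and categories carry their usual enhancements. The term ``$S$-linear'' refers to
module categories over $\Perf(S)$. Reflections are allowed any finite order. The
stabilizer of $x$ is denoted by $G_x$. We use Luna's \'etale slice theorem and the
Chevalley--Shephard--Todd theorem freely.

\section{Base change, descent and extension of linear decompositions}\label{s:linear}

\subsection{Base change}\label{ss:bc}

We begin with a standard observation.

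\begin{lemma}\label{l:reg}
Suppose that $\Perf(A)=\langle\Perf(B_1),\dots,\Perf(B_r)\rangle$ for noetherian
rings $A,B_i$. Then $A$ has finite global dimension if and only if all $B_i$ do.
\end{lemma}

\begin{proof}
Finite global dimension is equivalent to the existence of a strong generator of
$\Perf$ \cite[Proposition 7.25]{Ro}. The projections of a strong generator strongly
generate the components. Conversely, the sum of strong generators of the components
is a strong generator.
\end{proof}

Applying this over affine open subsets of $\ov X$, we see that if a smooth $X$ has
a motivic decomposition, then $I(X)$, and in particular $\ov X$, is smooth.

For the rest of this section $X$ and $S=\ov X$ are smooth, so that $\pi:X\to S$ is
finite and flat. For an $S$-scheme $Y$ of finite type put
\[
\TT(Y)=\Perf([X\times_SY/G]),
\]
and let $\Sod(Y)$ be the set of its $Y$-linear semiorthogonal decompositions with a
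fixed number of components, some of which may be zero.

By \cite[Theorem 1.2]{BFN} we have
$\TT(Y')=\TT(Y)\otimes_{\Perf(Y)}\Perf(Y')$ for every $Y'\to Y$. Hence linear
decompositions can be pulled back; compare \cite{Ku} and \cite[Section 2.3]{LP}.
Admissible components remain admissible, and a component $\Perf(Z)$ becomes
$\Perf(Z\times^L_YY')$. Fixed subschemes and invariants commute with base change, so
\begin{equation}\label{e:I}
I(X\times_SY)=I(X)\times_SY.
\end{equation}
Thus a motivic decomposition pulls back to a motivic decomposition along any
$Y\to S$ that is Tor-independent of $I(X)$. For flat base change the same is true
without any smoothness assumption.

Let $Z$ be finite over $S$. Again by \cite{BFN}, an $S$-linear functor
$\Phi:\Perf(Z)\to\TT(S)$ has a kernel on $[Z\times_SX/G]$. The kernel is bounded and
coherent, since its direct image is $\Phi(\OO_Z)$. Together with the next lemma,
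this identifies our \MS{} with that of \cite{LP}.

\begin{lemma}\label{l:order}
If $Z$ is smooth and $\Phi$ is fully faithful, then its image is admissible. The
parts of a motivic decomposition of $(X,G)$ can be put in any order.
\end{lemma}

\begin{proof}
The right adjoint of $\Phi$ on quasicoherent complexes sends $E\in\TT(S)$ to an
object whose direct image on $S$ is
$(\pi_*\mathcal{H}om(\Phi(\OO_Z),E))^G$. This object is therefore bounded and
coherent, hence perfect. The same argument for $F\mapsto\Phi(F^\vee)^\vee$ gives a
left adjoint. Adjacent admissible components can be exchanged by a mutation, which
is an $S$-linear equivalence.
\end{proof}

\subsection{Descent}

Perfect complexes satisfy fppf descent, and the projection functors of a linear
decomposition commute with pull-back. Consequently $\Sod$ is an fppf sheaf of sets
\cite{AE,BOR}. The next two lemmas are forms of the rigidity of semiorthogonal
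decompositions found in \cite{KO,BOR}.

\begin{lemma}\label{l:open}
For $\cA,\cB\in\Sod(Y)$ there is an open subscheme of $Y$ through which a morphism
$Y'\to Y$ factors if and only if the pull-backs of $\cA$ and $\cB$ to $Y'$ agree.
\end{lemma}

\begin{proof}
We may take $Y$ and $Y'$ affine. The projections $E_i$ and $F_i$ of the generator
$\OO\otimes\C[G]$ generate $\cA_i$ and $\cB_i$. We have $\cA=\cB$ if and only if
\[
\RHom(E_i,F_j)=0=\RHom(F_i,E_j)\qquad\text{for all }i>j.
\]
Indeed, these conditions give $\cA_{\ge i}=\cB_{\ge i}$ and
$\cA_{\le i}=\cB_{\le i}$ for all $i$. Since $\pi$ is finite and flat, these
complexes are perfect over $Y$ and commute with base change. Take the complement of
their supports.
\end{proof}

\begin{lemma}\label{l:desc}
If $Y'\to Y$ is smooth and surjective, with connected fibers over closed points,
then $\Sod(Y)\to\Sod(Y')$ is bijective.
\end{lemma}

\begin{proof}
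Let $\cA\in\Sod(Y')$. Its two pull-backs to $Y'\times_YY'$ agree on an open
subscheme $\Omega$. A closed point $(a,b)$ over $y\in Y$ lies in $\Omega$ exactly
when $a^*\cA=b^*\cA$ in $\Sod(y)$. This is an equivalence relation with open classes
on a connected fiber, so it has one class. Thus $\Omega=Y'\times_YY'$, and $\cA$
descends uniquely.
\end{proof}

\subsection{The extension theorem}

The following is a converse to restriction to open subsets,
\cite[Corollary 2.3.8]{LP}.

\begin{theorem}\label{t:ext}
Let $U\subset S$ be an open subset such that $\pi^{-1}(U)$ meets every connected
component of $X^{G'}$, for every subgroup $G'\subset G$. Then $\Sod(S)\to\Sod(U)$
is bijective. A motivic decomposition of $(\pi^{-1}(U),G)$ extends to a motivic
decomposition of $(X,G)$, whose parts are the closures of the given parts.
\end{theorem}

\begin{proof}
\emph{Step 1: charts.} Let $x\in X$ and $W=G_x$. Write $T_xX=V\oplus(T_xX)^W$ and
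$B=V/W$; the variety $B$ is smooth. The point $\pi(x)$ has an \'etale neighborhood
$(Y,y)$ with a smooth map $q:Y\to B$ such that
\[
q(y)=0,\qquad [X/G]\times_SY\simeq[V/W]\times_BY,
\]
and $q^{-1}(0)$ is \'etale over $X^W$. Any smaller \'etale neighborhood has the
same properties. The two projections $p_1,p_2$ of $Y\times_BY$ therefore pull
$\TT(Y)$ back to the same category.

Let $P\subset Y\times_BY$ consist of the pairs lying in one connected component of
a fiber of $q$. It is open \cite[15.6.5]{EGA}. Let $U_Y\subset Y$ be the preimage of
$U$, and put $P_U=P\cap p_2^{-1}(U_Y)$. The fibers of $p_1:P_U\to Y$ over closed
points are open subsets of irreducible varieties. The fiber over $y$ is nonempty, by
the hypothesis on $X^W$. So $Y_0=p_1(P_U)$ is an open set containing $y$ and $U_Y$,
and Lemma \ref{l:desc} applies to $p_1:P_U\to Y_0$ and to $p_1:P\to Y$.

\smallskip
\emph{Step 2: bijectivity.} For $\cB\in\Sod(Y)$, the decomposition $p_2^*\cB$ on $P$
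descends along $p_1$. Restricting to the diagonal gives $p_2^*\cB=p_1^*\cB$. Hence
the fiber of $\cB$ at $y$ is determined by $\cB|_{U_Y}$. It follows that two
decompositions on an \'etale $S$-scheme that agree over $U$ agree at every closed
point. By Lemma \ref{l:open} they are equal.

Given $\cA\in\Sod(U)$, its pull-back to $P_U$ by $p_2$ descends along $p_1$ to an
element of $\Sod(Y_0)$. This element extends $\cA$, as one sees on the diagonal of
$U_Y$. By the uniqueness just proved, these local extensions glue.

\smallskip
\emph{Step 3: the components.} Suppose that the decomposition over $U$ is motivic.
Let $\cB$ be one component of its extension, with $\cB_U\simeq\Perf(Z_U)$, and let
$Z$ be the closure of $Z_U$ in $I(X)$. The scheme $I(X)$ is normal, and each of its
components meets the preimage of $U$. So these closures partition $I(X)$. By Lemma
\ref{l:reg}, $Z_U$ is smooth. We show that $Z$ is smooth and $\cB\simeq\Perf(Z)$.

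For an affine scheme $Y'$ smooth over $S$, call $E\in\cB_{Y'}$ \emph{basic} if it
generates $\cB_{Y'}$ and $\RHom(E,E)$ is a commutative ring in degree zero. Then
$\cB_{Y'}\simeq\Perf(\End E)$. A perfect complex over a local ring without positive
self-extensions is a shifted free module, as one sees from a minimal resolution.
So any other basic object is $E$ tensored with a shifted line bundle on
$\Spec\End E$, and its endomorphism ring is canonically identified with $\End E$.

Regard $P_U$ as an $S$-scheme through $p_1$. On it $\cB$ is the pull-back of $\cB_U$
by $p_2$, so $\OO_{Z_U}$ provides basic objects on its affine open subsets. The
schemes $P_U$ for varying charts form a smooth cover of $S$. The endomorphism rings
therefore descend to a finite $S$-scheme $Z'$, with $Z'_U=Z_U$ and
\[
Z'\times_{S,p_1}P_U\simeq Z_U\times_{S,p_2}P_U .
\]
The right side is smooth, so $Z'$ is smooth. A closed point of the right side lies
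over a pair $(y_1,y_2)$ with $y_2\in U_Y$. Moving $y_1$ in the irreducible component
of the fiber of $q$ through $y_2$, we see that the points with $y_1\in U_Y$ are
dense. So $Z_U$ is dense in $Z'$. Both $Z$ and $Z'$ are thus the normalization of
$S$ in $Z_U$, and $Z'=Z$.

Pulling back along \'etale local sections of $p_1$, we obtain basic objects \'etale
locally on $S$. They form a torsor under the direct image of the stack of shifted
line bundles on $Z$. As $Z\to S$ is finite, such torsors are classified by
$H^1_{\text{\'et}}(Z,\Z)\times H^2_{\text{\'et}}(Z,\G_m)$; compare \cite{To}. Since
$Z$ is smooth, the first group vanishes and the second injects into
$H^2_{\text{\'et}}(Z_U,\G_m)$ \cite[Corollaire 1.8]{Gr}. Our torsor is trivial over
$U$, so it is trivial. A global section gives an $S$-linear equivalence
$\cB\simeq\Perf(Z)$. Admissibility follows from Lemma \ref{l:order}.
\end{proof}

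\section{Invariant subvarieties and proofs of the main theorems}\label{s:sub}

In this section $X$ is smooth and connected, $G$ acts effectively, and we fix a
motivic decomposition of $(X,G)$ with parts $Z_i$. We keep the notation
$\pi:X\to S$. Each $G_x$ acts faithfully on $T_xX$ as a reflection group. A
\emph{mirror} is a component of codimension one of some $X^g$.

\subsection{Subschemes pulled back from the quotient}

\begin{proposition}\label{p:pull}
Let $\ov H\subset S$ be a closed subscheme and $H=\pi^{-1}(\ov H)$. Then $(H,G)$
satisfies \MC{} if and only if $H$ is Tor-independent over $X$ of every $X_\la$. In
that case $(H,G)$ has a motivic decomposition with parts $Z_i\times_S\ov H$, and
$\DD([H/G])$ has a semiorthogonal decomposition with components
$\DD(Z_i\times_S\ov H)$.
\end{proposition}

\begin{proof}
The maps $X\to S$ and $X_\la\to\ov X_\la$ are faithfully flat. So the criterion is
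equivalent to the Tor-independence of $\ov H$ and $I(X)$ over $S$. If it holds, the
motivic decomposition is given by Section \ref{ss:bc}. The decompositions for $X$
and $H$ extend to quasicoherent complexes. Direct image along the closed embeddings
commutes with the embedding functors, hence with the projections. It also preserves
and detects boundedness and coherence. This proves the assertion on $\DD([H/G])$.

Conversely, suppose that $(H,G)$ satisfies \MC. Work over an affine open subset
$\Spec A\subset\ov H$. Let $B$ be the simplicial commutative $A$-algebra of functions
on the derived fiber product $I(X)\times^L_S\Spec A$. By \eqref{e:I}, $B_0=\pi_0B$ is
the ring of functions on $I(H)$ over $\Spec A$. The category $\TT(\Spec A)$ has two
linear decompositions, the one pulled back from $X$ and the one assumed to exist.
Additivity of Hochschild homology \cite{Ke} gives isomorphisms of finitely generated
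$A$-modules
\begin{equation}\label{e:HH}
HH_j(B/A)\simeq HH_j(B_0/A)\qquad\text{for all }j.
\end{equation}

Assume that $B$ is not discrete, and let $m\ge1$ be minimal with $\pi_mB\ne0$. The
fiber of $B\to B_0$ has no homotopy below degree $m$. The same then holds for all
tensor powers of this map over $A$, and so for the map of cyclic bar complexes.
Thus $HH_m(B/A)\to HH_m(B_0/A)$ is surjective. Since $B$ is commutative, it is a
retract of $HH(B/A)$. Hence $\pi_mB$ embeds in $HH_m(B/A)$, and it maps to zero in
$HH_m(B_0/A)$. Together with \eqref{e:HH}, this gives a surjective endomorphism of a
finitely generated module with nonzero kernel, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:singular}]
The scheme $\pi^{-1}(\ov H)$ is finite and flat over the reduced scheme $\ov H$, and
\'etale over its generic points. So it is reduced and equals $H$. Apply Proposition
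\ref{p:pull}.
\end{proof}

\subsection{Smooth invariant subvarieties}

\begin{lemma}\label{l:local}
Let $H\subset X$ be smooth and invariant, let $x\in H$, and write
$T_xX=T_xH\oplus N_x$ as a $G_x$-module. Let $K$ be the pointwise stabilizer of the
connected component of $H$ through $x$, and let $W_x$ be the kernel of the action of
$G_x$ on $N_x$. Then $G_x=K\times W_x$, and $K$ acts faithfully on $N_x$ as a
reflection group.
\end{lemma}

\begin{proof}
There are formal coordinates at $x$ in which $G_x$ acts linearly and $H$ is the
subspace $T_xH$. Hence $K$ is the kernel of the action on $T_xH$. The subgroups $K$
and $W_x$ are normal and intersect trivially. A reflection preserving a direct sum
acts trivially on one of the summands, so it lies in $K$ or in $W_x$. Since $G_x$ is
generated by reflections, both assertions follow.
\end{proof}

If $G$ acts generically freely on $H$, then $K=1$, so $N_x\subset T_x(X^g)$ for all
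$g\in G_x$. Thus $H$ is transversal to all fixed loci, and Proposition \ref{p:pull}
applies. This proves Theorem \ref{t:smooth} for such $H$, including case (a).

\subsection{Normalizers of reflection groups}

Write $\Irr K$ and $\Cl K$ for the sets of irreducible representations and of
conjugacy classes of a finite group $K$. We use the following consequence of the
classification of reflection cosets \cite[Proposition 3.13]{BMM}. Let
$K\subset\GL(N)$ be an irreducible reflection group with normalizer $\NN$. Then
$\NN/\C^*K$ is cyclic, unless $K$ is $G(4,2,2)$, $G(2,2,4)$ or $G(3,3,3)$. For
$G(4,2,2)$ it is $S_3$, acting faithfully on $K/Z(K)\simeq(\Z/2)^2$.

\begin{lemma}\label{l:norm}
Let $K\subset\GL(N)$ be a finite reflection group such that all $N^k/C_K(k)$,
$k\in K$, are smooth, and let $\NN$ be its normalizer.
\begin{enumerate}
\item[(i)] The $\NN$-sets $\Irr K$ and $\Cl K$ are isomorphic.
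\item[(ii)] Every $\rho\in\Irr K$ extends to an algebraic representation of its
stabilizer $\NN_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $K$ is irreducible. In $G(2,2,4)$, the centralizer of a $3$-cycle
acts on its fixed plane through the scalars $\pm1$. In $G(3,3,3)$, the centralizer
of a reflection acts on its fixed plane through the scalars $\mu_3$. Both quotients
are singular, so these two groups do not occur. Hence $Q=\NN/\C^*K$ is cyclic, or
$K=G(4,2,2)$ and $Q=S_3$.

For (i), it suffices to show that each subgroup of $Q$ has the same number of fixed
points on both sets. For cyclic subgroups this is Brauer's permutation lemma. For
$K=G(4,2,2)$, an element of order three in $Q$ fixes exactly the four central
classes, and these are fixed by $Q$. It therefore fixes exactly four irreducible
representations. These must be $1,\det,N,N^*$, which are fixed by $Q$ too.

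For (ii), extend the central character of $\rho$ from $K\cap\C^*$ to $\C^*$. This
gives an $\NN_\rho$-invariant extension of $\rho$ to $\C^*K$. The obstruction to
extending it further lies in $H^2(Q_\rho,\C^*)$, which vanishes for cyclic groups
and for $S_3$.

In general, $N=N^K\oplus\bigoplus_jN_j^{n_j}$ and $K=\prod_jK_j^{n_j}$, with pairwise
non-isomorphic irreducible reflection groups $(K_j,N_j)$. Each of these satisfies the
hypothesis, and
\[
\NN=\GL(N^K)\times\prod_j\NN_j\wr S_{n_j}.
\]
The product of the bijections for the factors proves (i). For (ii), conjugate $\rho$
so that any two of its tensor factors lying in one $\NN_j$-orbit are equal. Then
$\NN_\rho$ is the product of $\GL(N^K)$ and groups $(\NN_j)_\sigma\wr S_m$. Such a
group acts on $\sigma^{\otimes m}$ by the extension of $\sigma$ and by permuting the
factors.
\end{proof}

\subsection{Proof of Theorem \ref{t:smooth}}

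Condition \MC{} depends only on the stack $[H/G]$, and it can be checked on each
connected component of this stack. So let $H_0$ be a connected component of $H$ and
$G_0$ its stabilizer. Let $K\subset G_0$ be the kernel of the action on $H_0$, and
put $\Gamma=G_0/K$. For $x\in H_0$ we have $G_x=K\times W_x\subset G_0$ by Lemma
\ref{l:local}, and $W_x$ maps isomorphically onto $\Gamma_x$.

\smallskip
\emph{Step 1: a motivic decomposition of $(H_0,\Gamma)$.}
Let $X'\subset X$ be the complement of the fixed loci of all $g\notin G_0$. It is a
$G_0$-invariant neighborhood of $H_0$ whose stabilizers lie in $G_0$. Hence
$X'/G_0\to S$ is \'etale, and $[X'/G_0]$ is the base change of $[X/G]$. So $(X',G_0)$
inherits a motivic decomposition.

Put $Y=X'/K$. The group $\Gamma$ acts on $Y$ with smooth quotient $X'/G_0$, and
$H_0$ embeds in $Y$. At $x\in H_0$ the variety $Y$ is formally isomorphic to
\[
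T_xH\times(N_x/K),
\]
with $\Gamma_x$ acting only on the first factor. In particular $Y$ is smooth along
$H_0$. Let $X^\circ\subset X'$ be the open set where $K$ acts freely, and put
$Y^\circ=X^\circ/K$. For $\Gamma'\subset\Gamma_x$, the fixed locus $Y^{\Gamma'}$
formally contains $0\times(N_x/K)$, so its component through $x$ meets $Y^\circ$.
After shrinking $X'$ around $H_0$, we may therefore assume that $Y$ is smooth and
that every component of every $Y^{\Gamma'}$ meets $Y^\circ$.

Since $[Y^\circ/\Gamma]=[X^\circ/G_0]$, the pair $(Y^\circ,\Gamma)$ has a motivic
decomposition. By Theorem \ref{t:ext} it extends to $(Y,\Gamma)$. The action of
$\Gamma$ on $H_0\subset Y$ is generically free. By the case already proved, the
decomposition restricts to $(H_0,\Gamma)$.

We record its parts. Let $w\in W_x$ have image $\gamma\in\Gamma_x$. Formally
$X^w=(T_xH)^w\times N_x$, so $(x,w)$ is a limit of points $(x',w)$ with
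$x'\in X^\circ$. Hence $(x,\gamma)$ lies in the $i$th part for $(H_0,\Gamma)$ if and
only if $(x,w)\in Z_i$.

\smallskip
\emph{Step 2: restoring $K$.}
At a general point $x_0\in H_0$ we have $G_{x_0}=K$. Since $I(X)$ is smooth, Lemma
\ref{l:norm} applies to $K\subset\GL(N)$, where $N=N_{x_0}$. All the normal spaces
$N_x$, $x\in H_0$, are isomorphic $K$-modules. So the linear isomorphisms
$\phi:N\to N_x$ with $\phi K\phi^{-1}=K$ form a $G_0$-equivariant $\NN$-torsor
$\mathcal P$ over $H_0$. The bundles associated with the $\NN$-sets $\Irr K$ and
$\Cl K$ are $H_0\times\Irr K$ and $H_0\times\Cl K$, with the diagonal actions of
$\Gamma$. By Lemma \ref{l:norm}(i) they are equivariantly isomorphic over $H_0$.
Denote this $\Gamma$-variety by $\widetilde H$.

The group $W_x$ centralizes $K$, so $\Gamma_x$ acts trivially on the fiber of
$\widetilde H$ over $x$. Hence $\widetilde H/\Gamma\to H_0/\Gamma$ is finite \'etale,
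and $[\widetilde H/\Gamma]$ is the base change of $[H_0/\Gamma]$. By Step 1,
$(\widetilde H,\Gamma)$ has a motivic decomposition. To obtain one for $(H_0,G_0)$,
we identify the categories and the schemes $I$ of these two pairs over $H_0/\Gamma$.

By Lemma \ref{l:norm}(ii), there is an $\NN$-equivariant vector bundle on the finite
set $\Irr K$ whose fiber at $\rho$ is $\rho$. Twisting it by $\mathcal P$ gives a
$G_0$-equivariant vector bundle $\mathcal V$ on $H_0\times\Irr K$, on whose fiber at
$(x,\rho)$ the group $K$ acts by $\rho$. Let $p:\widetilde H\to H_0$ be the
projection. Decomposition into $K$-isotypic components shows that
\[
\operatorname{Coh}([\widetilde H/\Gamma])\longrightarrow\operatorname{Coh}([H_0/G_0]),
\qquad F\longmapsto p_*(\mathcal V\otimes F),
\]
is a linear equivalence, with inverse $E\mapsto(\mathcal V^\vee\otimes p^*E)^K$.

Next, if $g\in G_0$ fixes $x\in H_0$, write $g=kw$ with $k\in K$ and $w\in W_x$. The
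element $w$ acts trivially on the normal bundle along the whole component of
$H_0^w=H_0^g$ through $x$. So the factorization is locally constant in $x$, and it
gives a $G_0$-equivariant isomorphism
\[
\{(x,g)\in H_0\times G_0: gx=x\}\simeq
K\times\{(x,\gamma)\in H_0\times\Gamma:\gamma x=x\}.
\]
The group $K$ acts by conjugation on the first factor and trivially on the second.
Dividing by $K$ and then by $\Gamma$, we identify the schemes $I$ of $(H_0,G_0)$ and
$(H_0\times\Cl K,\Gamma)$. This proves \MC{} for $(H,G)$.

\smallskip
\emph{Step 3: case (b).}
Now $H=H_0$, $G=G_0$, and the $Z_i$ are the $\ov X_\la$. By Step 2,
$\Perf([H/G])$ is an orthogonal sum of categories $\TT_o$, indexed by the $G$-orbits
$o$ on $\Cl K$. By Step 1, the parts of the decomposition of $\TT_o$ are
\[
Z_{o,\omega}=\{(x,kw): [k]\in o,\ w\in W_x\cap\omega\}/G\subset I(H),
\]
where $\omega$ runs over the conjugacy classes of $G$.

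We claim that for fixed $o$, each $\ov H_\la$ meets at most one $Z_{o,\omega}$.
After conjugating, two points of $\ov H_\la$ belonging to $o$ have the form $(x,kw)$
and $(x',kw')$, with $gkwg^{-1}=kw'$ for some $g\in G$. Then
\[
k^{-1}gkg^{-1}=w'(gwg^{-1})^{-1}.
\]
The left side lies in $[G,K]\subset K$, and the right side centralizes $K$. So both
lie in $Z(K)\cap[G,K]=1$. Thus $w$ and $w'$ are conjugate, which proves the claim.

Splitting each $Z_{o,\omega}$ according to $\la$, we obtain a decomposition of
$\TT_o$ with one part, possibly empty, for each $\la$. By Lemma \ref{l:order} we can
use the same order for all $o$. The direct sum over $o$ gives \MS. Finally, if $H$ is
a connected divisor, then $K$ acts on the normal line bundle by a faithful
character. This character is $G$-invariant, so $K$ is central. \qed

\subsection{Proof of Theorem \ref{t:divisor}}

An invariant divisor containing no mirror is pulled back from $S$, because $\pi$ is
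\'etale at its generic points. It is Tor-independent of $X^g$ exactly when it contains
no component of $X^g$. So Theorem \ref{t:divisor} follows from Proposition
\ref{p:pull}, Theorem \ref{t:smooth} and the next statement.

\begin{proposition}
Let $H$ be an invariant effective divisor satisfying \MC. Then $H$ is smooth along
every mirror $M\subset H$.
\end{proposition}

\begin{proof}
Let $x\in M$, and put
\[
W=G_x,\quad V=T_xX,\quad R=\widehat\OO_{H,x},\quad R_0=R^W,\quad A=R\rtimes W.
\]
Flat base change to $R_0$, followed by refinement, gives a decomposition of
$\Perf(A)$ into admissible subcategories indexed by the conjugacy classes of $W$.
The component of $g$ has a generator $E_g$ with $\RHom(E_g,E_g)=B_g$. Here $B_g$ is
the ring of $C_W(g)$-invariant functions on $(\Spec R)^g$. In particular $B_1=R_0$.

\smallskip
\emph{Step 1: $R_0$ is regular.} By admissibility, $F=\RHom_A(E_1,A)$ is perfect over
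$R_0$. It is also perfect over $R$. Its support is $W$-invariant and maps onto
$\Spec R_0$, so it is all of $\Spec R$. By the Hopkins--Neeman theorem \cite{Ne}, a
perfect complex with full support generates $\Perf(R)$ as a thick subcategory. Hence
$R$ is perfect over $R_0$. So are all morphism complexes in $\Perf(A)$, and in
particular all $B_g$.

Let $s$ be a reflection fixing $M$. Since $M\subset H$, the ring $B_s$ is a completed
local ring of $I(X)$, so it is regular. The residue field is perfect over $B_s$, hence
over $R_0$, and $R_0$ is regular. In particular $R_0$ is a domain, so $W$ permutes the
components of $\Spec R$ transitively. Thus near $x$ the divisor $H$ is supported on
the $W$-orbit of $M$.

\smallskip
\emph{Step 2: $M$ has multiplicity one.} For general $x\in M$, every $g\ne1$ in $W$
is a reflection fixing $M$. By Step 1 all the $B_g$ are regular. Lemma \ref{l:reg}
shows that $A$ has finite global dimension, so $R$ is regular.

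\smallskip
\emph{Step 3: $M$ meets no other mirror $M'\subset H$.} Suppose that it does, and
take $x$ general in a component of $M\cap M'$. Then $V=V_2\oplus V^W$ with
$\dim V_2=2$. By Step 1, $M$ and $M'$ lie in one $W$-orbit, so $W$ is not abelian. In
linear formal coordinates, $H$ is defined by a product $f$ of linear forms on $V_2$,
on which $W$ acts by a character $\psi$. The rings $R$ and $B_g$ are power series
rings in the coordinates of $V^W$. Setting these coordinates to zero is a
Tor-independent base change, so we may assume that $V=V_2$.

Let $\Sigma$ be the set of conjugacy classes $g$ for which $(\Spec R)^g$ is supported
at the origin. For $g\in\Sigma$ the cohomology of $E_g$ has finite length. The Euler
matrix $(\chi(E_g,E_h))_{g,h\in\Sigma}$ is triangular, with diagonal entries
$\dim B_g>0$. So it has rank $|\Sigma|$.

We now compute this matrix by characters. Let $E\in\Perf(A)$ have cohomology of
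finite length. Denote by $a_E$ the virtual character of $W$ on the cohomology of $E$,
and by $b_E$ the virtual character on $E\otimes^L_R\C$. A finite projective
resolution of $E$ gives
\begin{equation}\label{e:euler}
\chi(E,E')=\frac1{|W|}\sum_{g\in W}\ov{b_E(g)}\,a_{E'}(g).
\end{equation}
If $g\notin\Sigma$, then $g$ fixes a branch of $\Spec R$ pointwise. The traces of $g$
on the terms of the resolution are constant along this branch, and $E$ is acyclic at
its generic point. So $b_E(g)=0$.

Next, compute the character of $E\otimes^L_{\C[[V]]}\C$ in two ways, using the Koszul
resolutions of $\C$ and of $R$. This gives
\[
\det(1-g\,|\,V^*)\,a_E(g)=(1-\psi(g))\,b_E(g).
\]
Choose $g_0\ne1$ in the commutator subgroup of $W$. Then $\psi(g_0)=1$ and
$\det g_0=1$. As $\dim V=2$, the element $g_0$ has no eigenvalue $1$. Hence
$g_0\in\Sigma$, and $a_E(g_0)=0$ for all $E$. At most $|\Sigma|-1$ conjugacy classes
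therefore contribute to \eqref{e:euler}. So the Euler matrix has rank less than
$|\Sigma|$, a contradiction.

By the three steps, $H$ coincides with $M$ in a neighborhood of $M$.
\end{proof}

\section{Applications to the symmetric group}\label{s:ex}

\subsection{Proof of Theorem \ref{t:proj}}

The action of $S_n$ on $X=\A^n\setminus\{0\}$ satisfies \MS{} with
$\G_m$-equivariant kernels, by \cite{PV} and \cite[Section 4.1]{LP}. The resulting
decomposition of $\DD([\PP^{n-1}/S_n])$ is linear over the weighted projective stack
$[\ov X/\G_m]$, and its components are $\DD([\ov X_\la/\G_m])$
\cite[Corollary 4.1.2]{LP}.

Suppose that $Y$ is smooth and connected. The generic stabilizer of $H$ is a Young
subgroup and is normal. It is not $S_n$, since $Y\ne\{(1:\dots:1)\}$, so it is
trivial. By Lemma \ref{l:local}, $H$ is transversal to all $X_\la$. In the
hypersurface case, every $X_\la$ is irreducible and contains $(1,\dots,1)$, so it is
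not contained in $H$.

In both cases $H$ is the preimage of $\ov H$ and is Tor-independent of all $X_\la$.
The base change results of \cite{BFN} hold for these quotient stacks. So the first
paragraph of the proof of Proposition \ref{p:pull} applies to the closed embedding
$[\ov H/\G_m]\to[\ov X/\G_m]$. \qed

\subsection{Examples}

\begin{example}
Let $n\ge3$, and let $H\subset\A^n\setminus\{0\}$ be defined by a nonzero form $f$. If
$f$ is symmetric, then $(H,S_n)$ satisfies \MS{} if and only if $f(1,\dots,1)\ne0$.
Indeed, if $f(1,\dots,1)=0$, then $H$ contains the punctured diagonal, which is the
fixed locus of an $n$-cycle. It is singular there, because no invariant hyperplane
contains the diagonal. So Theorem \ref{t:divisor} applies. If $f$ is alternating, then
$H$ contains intersecting mirrors, and even \MC{} fails.
\end{example}

\begin{example}
Let ${\rm p}_i=x_1^i+\dots+x_n^i$, and let $Y\subset\PP^{n-1}$ be defined by
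${\rm p}_1=\dots={\rm p}_k=0$, where $1\le k\le n-2$. By the Vandermonde determinant,
every point of $Y$ has more than $k$ distinct coordinates. So $Y$ is a smooth
connected complete intersection. Only the partitions with more than $k$ parts
contribute in Theorem \ref{t:proj}.

For $n=5$ and $k=3$, the variety $Y$ is Bring's curve. The partition $(1^5)$ gives the
weighted projective stack with coordinates ${\rm p}_4,{\rm p}_5$. For $(2,1^3)$, the
equations express the power sums of the three single coordinates in terms of the
repeated one, and we get a point. Thus $\DD([Y/S_5])$ has a semiorthogonal
decomposition with the two components $\DD(\PP(4,5))$ and $\DD(\Spec\C)$.
\end{example}

\end{document}
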